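# On the chromatic number of three-dimensional parallelohedron norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a norm on $\mathbb R^3$ whose unit ball tiles space by translation. A conjecture of Bachoc and Robins states that the supremum $m_1$ of the upper densities of measurable sets avoiding distance 1 equals $1/8$. It implies that exactly eight measurable colors are needed to separate all pairs of points at distance 1.

We prove that the chromatic number is 8 for every such norm, with or without measurability, and that $m_1\le 13/96<0.1355$. The density conjecture itself is not settled.

## 1 Introduction

A subset of a normed space $(\mathbb R^n,\|\cdot\|)$ *avoids distance 1* if no two of its points are at distance exactly 1. We write $m_1(\mathbb R^n,\|\cdot\|)$ for the supremum of the upper densities of measurable sets with this property. The *chromatic number* $\chi(\mathbb R^n,\|\cdot\|)$ is the least number of sets avoiding distance 1, measurable or not, that cover the space.

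Bellitto, Pêcher and Sédillot (2021) bounded $m_1$ in the Euclidean plane by means of weighted finite graphs. They discuss two conjectures. The first, due to Erdős, states that $m_1<1/4$ in that plane. It has since been proved by Ambrus et al. (2024), and Dúcz and Varga (2026) showed that a finite graph witnesses it.

The second concerns *parallelohedra*, the convex bodies that tile space by translation. If the unit ball is a parallelohedron, shrinking every tile by a factor 2 gives a set of density $2^{-n}$ that avoids distance 1.

**Conjecture 1 (Bachoc, Robins).** *If the unit ball is a parallelohedron, then $m_1(\mathbb R^n,\|\cdot\|)=2^{-n}$.*

Bachoc, Bellitto, Moustrou and Pêcher (2019) proved this in the plane and for the Voronoi cells of the lattices $A_n$. The chromatic number is $2^n$ in those cases.

In dimension 3 there are five combinatorial types of parallelohedra. The generic one is the truncated octahedron, which depends on five parameters up to linear equivalence. The theses of Moustrou (2017) and Bellitto (2018) treat the other four types, and give a computer-aided bound of about $0.1304$ for the regular truncated octahedron. We quote these results from memory and do not use them. To our knowledge, no bound below $1/7$ was known for general truncated octahedra, and their chromatic number had not been determined.

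In this work we give one graph that serves for all three-dimensional parallelohedra at once.

**Theorem 1.** *Let $\|\cdot\|$ be a norm on $\mathbb R^3$ whose unit ball tiles space by translation. Then*

$$\chi(\mathbb R^3,\|\cdot\|)=8\qquad\text{and}\qquad \frac18\le m_1(\mathbb R^3,\|\cdot\|)\le\frac{13}{96}.$$

*Moreover, eight measurable colors suffice, and some finite set of points needs eight colors.*

Thus every parallelohedron norm of dimension $n\le3$ has chromatic number $2^n$. The density bound falls short of Conjecture 1 by $1/96$.

Our starting point is the method of Bachoc et al. (2019), who credit its first instance to Shiryaev. One splits an independent set into components of an auxiliary graph and compares each component with its neighborhood. In their graphs these neighborhoods are disjoint. In ours they can overlap, so we classify the overlaps and use a discharging argument. No computer is needed.

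The paper has three further sections:

- Section 2 recalls the weighted independence ratio and the description of three-dimensional parallelohedra.
- Section 3 defines the graph and describes it locally.
- Section 4 bounds its independent sets and proves Theorem 1.

## 2 Preliminaries

### 2.1 Weighted independence ratio

A *unit-distance graph* has points of the normed space as vertices, two of them being joined when they are at distance 1. Given nonnegative vertex weights, not all zero, the *weighted independence ratio* of a finite graph is the largest weight of an independent set divided by the total weight.

**Lemma 1 (Bellitto, Pêcher and Sédillot, 2021).** *If a finite weighted unit-distance graph $G$ has weighted independence ratio at most $\alpha$, then $m_1\le\alpha$ and the fractional chromatic number of $G$ is at least $1/\alpha$. In particular, $\chi(G)\ge1/\alpha$.*

### 2.2 Parallelohedra of dimension 3

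We use two classical facts.

- A three-dimensional convex body that tiles by translation is an affine image of the Voronoi cell $P$ of a lattice $L$ (Venkov, 1954; McMullen, 1980; Delone, 1929).
- The lattice $L$ is generated by four vectors $b_1,\dots,b_4$ with $\sum b_i=0$ and $\langle b_i,b_j\rangle\le0$ for $i\ne j$. Its Voronoi cell is defined by the inequalities $\langle v,b_S\rangle\le\frac12|b_S|^2$, where $b_S=\sum_{i\in S}b_i$ and $S$ ranges over the nonempty proper subsets of $\{1,2,3,4\}$ (Conway and Sloane, 1992).

Put $z_i=\langle v,b_i\rangle$ and $w_{ij}=-\frac12\langle b_i,b_j\rangle\ge0$. We may then identify the space with $\{z\in\mathbb R^4:\sum z_i=0\}$, and the norm with

$$\|z\|=\max_S\ \frac{\sum_{i\in S}z_i}{\sum_{i\in S,\,j\notin S}w_{ij}}. \tag{1}$$

The denominators equal $\frac12|b_S|^2$, so they are positive.

For an antisymmetric $4\times4$ matrix $t$, define the point $z(t)$ by $z(t)_i=\sum_{j\ne i}w_{ij}t_{ij}$. Call $t$ *tight* if all its entries lie in $\{-1,0,1\}$ and there is a nonempty proper subset $S$ with $t_{ij}=1$ for all $i\in S$, $j\notin S$. Such an $S$ is a *witness*.

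**Lemma 2.** *If $t$ is tight, then $\|z(t)\|=1$, whatever the weights $w_{ij}$.*

*Proof.* By antisymmetry, $\sum_{i\in S}z(t)_i=\sum_{i\in S,\,j\notin S}w_{ij}t_{ij}$. Every quotient in (1) is therefore at most 1, with equality at a witness. ∎

The easy half of Theorem 1 is standard.

**Lemma 3.** *The space has a partition into eight measurable sets of density $1/8$ that avoid distance 1.*

*Proof.* Take a vector $g$ parallel to no facet of $P$. Let $T$ be the set of points $z$ such that $z+\varepsilon g$ is interior to $\frac12P$ for all small $\varepsilon>0$. The translates of $T$ by $\frac12L$ partition the space. Color them by the eight classes of $\frac12L/L$. Two points of the same color differ by an element of $\operatorname{int}P+L$, and this set misses $\partial P$. ∎

## 3 The alcove graph

### 3.1 Definition

The planes $p_i-p_j\in\mathbb Z$ cut $\mathbb R^4/\mathbb R(1,1,1,1)$ into tetrahedra, called *alcoves*. Their vertices, called *nodes*, are the classes of integer points. An alcove has 4 nodes, and a node belongs to 24 alcoves. Two alcoves are *adjacent* if they share a triangular face.

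For an alcove $x$ with interior point $p$, set $k(x)_{ij}=\lfloor p_i-p_j\rfloor+\frac12$ for $i\ne j$. This defines an antisymmetric matrix. Two alcoves $x,y$ *conflict* if $k(y)-k(x)$ is tight. By Lemma 2, the map

$$\varphi(x)=z(k(x))$$

sends conflicting alcoves to points at distance 1. Geometrically, alcoves correspond to the vertices of the tiling by $\frac12P$, and nodes to its tiles.

Theorem 1 will follow from a statement in which the norm no longer appears.

**Theorem 2.** *If $X$ is a finite set of pairwise non-conflicting alcoves, then its members have at least $\frac{16}{13}|X|$ nodes in total.*

Until the end of Subsection 4.3 we fix such a set $X$. A *component* is a connected component of $X$ for adjacency. An alcove that forms a component by itself is *isolated*. An alcove of $X$ is *foreign* to a component if it lies outside the component and shares a node with it.

### 3.2 Alcoves with a common node

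View $p_1,\dots,p_4$ as the positions of four runners on a circle of length 1. Then $k(y)_{ij}-k(x)_{ij}$ is the net number of times that runner $i$ overtakes runner $j$ on the way from $x$ to $y$.

Permutations of the coordinates, integer translations and $p\mapsto-p$ preserve nodes, adjacency and conflicts. They act transitively on alcoves, so any given alcove may be taken to be

$$x=\{p_1<p_2<p_3<p_4<p_1+1\}.$$

We name another alcove $y$ by the list of its overtakings relative to $x$, with multiplicities. Thus the alcoves adjacent to $x$ are $[12],[23],[34],[41]$. Lists are subtracted with the rule $-ij=ji$. Two alcoves are adjacent when their difference is a single pair. They conflict when their difference has no repeated pair and contains every pair from some $S$ to its complement.

For example, $[23,24]-[12]=[21,23,24]$ is a conflict with witness $\{2\}$. We abbreviate a witness $\{2,3\}$ as $23$. When we say that $y$ conflicts with $y'$, the witness given refers to $y-y'$.

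The symmetries fixing $x$ include the rotation $i\mapsto i+1$ of the labels. They also include each reflection of the cycle $1234$ combined with the reversal of all pairs.

The nodes of $x$ are numbered 1 to 4. The 24 alcoves at node $a$ are the reorderings of the sequence $(a,a+1,a+2,a+3)$, and their lists are the sets of inversions. Two orderings conflict exactly when a nonempty proper initial segment of one is, as a set, a final segment of the other.

**Lemma 4.** *A node belongs to at most three components.*

*Proof.* Suppose that four orderings are pairwise non-adjacent and non-conflicting. No letter is first in one and last in another. They cannot all have the same first letter, or the same last letter, since the six such orderings form a cycle.

So, after renaming, they start with $a$ or $b$ and end with $c$ or $d$. The eight such orderings are the 4-cycle $abcd,\ bacd,\ badc,\ abdc$ and the respective pendant neighbors $acbd,\ bcad,\ bdac,\ adbc$. Our four orderings contain one end of each pendant edge, and no two consecutive vertices of the 4-cycle. Hence they contain both $acbd$ and $bdac$, or both $bcad$ and $adbc$. Both pairs conflict. ∎

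At node 1, three of the 23 other orderings are adjacent to $x$ and eleven conflict with it. Listing the remaining nine and rotating the labels gives the 22 alcoves of Table 1. The last column records the relation to $[12]$, and names the alcoves that neither are adjacent to $[12]$ nor conflict with it.

| Alcove | Nodes shared with $x$ | Relation to $[12]$ |
|---|---|---|
| $[12,13]$ | 1, 4 | adjacent |
| $[13,23]$ | 1, 4 | $C$ |
| $[12,13,23]$ | 1, 4 | $C'$ |
| $[23,24]$ | 1, 2 | conflict, witness 2 |
| $[24,34]$ | 1, 2 | $B$ |
| $[23,24,34]$ | 1, 2 | conflict, witness 2 |
| $[31,34]$ | 2, 3 | $A$ |
| $[31,41]$ | 2, 3 | conflict, witness 234 |
| $[31,34,41]$ | 2, 3 | conflict, witness 234 |
| $[41,42]$ | 3, 4 | $D$ |
| $[12,42]$ | 3, 4 | adjacent |
| $[12,41,42]$ | 3, 4 | $D'$ |
| $[12,34]$ | 1, 3 | adjacent |
| $[23,41]$ | 2, 4 | $E$ |
| $[12,14,34]$ | 1 | $B'$ |
| $[13,23,24]$ | 1 | conflict, witness 2 |
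| $[21,23,41]$ | 2 | $F$ |
| $[24,31,34]$ | 2 | conflict, witness 23 |
| $[12,32,34]$ | 3 | $A'$ |
| $[31,41,42]$ | 3 | conflict, witness 234 |
| $[23,41,43]$ | 4 | conflict, witness 24 |
| $[12,13,42]$ | 4 | $E'$ |

*Table 1. The alcoves that share a node with $x$, are not adjacent to it and do not conflict with it.*

### 3.3 Two adjacent alcoves

The alcove $[12]$ has the nodes 1, 3, 4 of $x$ and a fourth node, denoted $2'$. The reflection exchanging $x$ and $[12]$ acts on lists by swapping the labels 1, 2 and adding $12$. It exchanges the nodes 2 and $2'$, and sends $A,\dots,E$ to $A',\dots,E'$. It sends $F$ to

$$F'=[12,12,13,42].$$

**Lemma 5.** *Suppose that $x$ and $[12]$ lie in $X$. A foreign alcove containing one of their five nodes is one of the twelve alcoves $A,\dots,F,A',\dots,F'$. These are located as follows.*

| Node | 1 | 3 | 4 | 2 | $2'$ |
|---|---|---|---|---|---|
| Alcoves | $B,B',C,C'$ | $A,A',D,D'$ | $C,C',D,D',E,E'$ | $A,B,E,F$ | $A',B',E',F'$ |

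*The component of such an alcove is a single alcove or one of the pairs $\{C,C'\}$, $\{D,D'\}$, $\{E,F\}$, $\{E',F'\}$.*

*Proof.* The first assertion follows from Table 1 and the reflection.

Let $y$ be one of these foreign alcoves and let $y'\in X$ be adjacent to $y$. If $y\ne F,F'$, then $y$ contains two of the five nodes. As $y'$ has three of the four nodes of $y$, it contains one of these two, so it is again one of the twelve.

The alcoves adjacent to $F$ are $E$ and

$$[21,23,31,41],\qquad[21,23,24,41],\qquad[21,23,41,43]. \tag{2}$$

These three conflict with $x$, with witnesses 234, 2 and 24. The case of $F'$ is symmetric.

Finally, the four pairs in the statement are the only adjacent pairs among the twelve lists. ∎

**Corollary 6.** *Every alcove foreign to a component with at least three alcoves is isolated.*

*Proof.* Otherwise, apply Lemma 5 to the foreign alcove and one of its neighbors in $X$. It shows that the original component has at most two alcoves. ∎

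We shall use the following conflicts, together with their images under the reflection.

$$
\begin{array}{c|c|c}
y & y' & \text{witness}\\ \hline
A & E,\ F & 3\\
B & E,\ F & 123\\
A & D,\ D' & 123\\
B & C,\ C' & 3\\
C,\ C' & D,\ D' & 12\\
E & C' & 234\\
E & D' & 2\\
F & C & 234\\
F & D & 2
\end{array}\tag{3}
$$

Up to symmetry, two neighbors of $x$ are either $[12],[34]$ or $[12],[23]$. We call the resulting path of three alcoves *straight* in the first case and *bent* in the second.

**Lemma 7.** *Let $y$ be a foreign alcove sharing a node with $x\in X$.*

1. *If $[12],[34]\in X$, then $y\in\{A',B',E\}$.*
2. *If $[12],[23]\in X$, then $y\in\{B,C',D,F,A'\}$.*

*Proof.* We go through the eleven named alcoves of Table 1.

The alcoves $A,B$ are adjacent to $[34]$. The alcoves $C,C'$ (witness 124), $D,D'$ (witness 4), $F$ (witness 24) and $E'$ (witness 14) conflict with $[34]$.

The alcoves $C,E$ are adjacent to $[23]$. The alcoves $A$ (witness 3), $D',E'$ (witness 134) and $B'$ (witness 13) conflict with $[23]$. ∎

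## 4 Construction of a graph proving Theorem 1

We first classify the components and count their foreign alcoves. We then prove Theorem 2 by discharging, and apply it to the alcoves of a large cube.

### 4.1 Shape of the components

The six alcoves $x,[12],[12,13],[12,13,23],[13,23],[23]$ form a cycle around the edge joining nodes 1 and 4. We call any image of this cycle under a symmetry a *hexagon*. It has two *axis* nodes and six other nodes.

The alcoves $x,[12],[12,34],[34]$ form a cycle around the edge joining nodes 1 and 3. We call any image of it a *square*. Its union is an octahedron, and any three of its alcoves already contain all six of its nodes.

The eight alcoves glued to the faces of this octahedron are the *tails* of the square. They form two families:

$$\{[41],\ [12,13],\ [24,34],\ A'\}\qquad\text{and}\qquad\{[23],\ [12,42],\ [31,34],\ B'\}. \tag{4}$$

Any two tails of the same family conflict. In the first family, the last three conflict with $[41]$, with witnesses 1, 123 and 13. The alcove $[12,13]$ conflicts with the last two, with witnesses 14 and 124. The alcove $[24,34]$ conflicts with $A'$, with witness 2. Rotating the labels by 2 gives the second family.

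Each tail has one node outside the octahedron, its *apex*. The eight apexes are distinct: they are the images of $(0,1,0,1)$ and $(-1,0,0,1)$ under the exchanges $p_1\leftrightarrow p_2$ and $p_3\leftrightarrow p_4$.

**Lemma 8.** *A component $Q$ with at least three alcoves is of one of the following kinds:*

1. *a hexagon, or an arc of 3, 4 or 5 alcoves of a hexagon;*
2. *three or four alcoves of a square, together with at most two tails adjacent to them.*

*Proof.* Suppose that $Q$ contains no straight path. Then every alcove has at most two neighbors in $Q$. The bent path $[23],x,[12]$ can only continue with $[12,13]$ or $[12,42]$, and the latter conflicts with $[23]$ (witness 134). So $Q$ stays in one hexagon.

Now suppose that $Q$ contains three alcoves of a square. Consider a tail in $Q$ adjacent to an alcove of the square that lies in $Q$. By symmetry, these are $[23]$ and $x$, and $Q$ misses at most one of $[12],[34],[12,34]$. The three other neighbors of $[23]$ behave as follows:

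- $[13,23]$ conflicts with both $[34]$ and $[12,34]$ (witness 124);
- $[23,24]$ conflicts with both $[12]$ and $[12,34]$ (witness 2);
- $[23,41]$ conflicts with $[12,34]$ (witness 24).

Thus the first two are not in $Q$. Moreover, $Q$ can extend beyond the square and its tails only if one alcove of the square is missing and the opposite alcove carries a tail.

If it does so extend, then $Q$ contains $x,[23],[23,41]$, and we use the square through these three alcoves instead. The only alcove that can be missing from the new square is $[41]$. The opposite alcove $[23]$ carries no tail of the new square, since $[13,23]$ and $[23,24]$ have been excluded. So $Q$ does not extend beyond the new square and its tails.

By (4), there are at most two tails. ∎

### 4.2 Counting foreign alcoves

Let $Q$ be a component with at least three alcoves. Write $\nu(Q)$ for its number of nodes. Write $\iota(Q)$ for the number of pairs formed by a node of $Q$ and a foreign alcove containing it.

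Call $Q$ *exceptional* if, up to symmetry, $Q=\{[12],x,[34]\}$ and all of $A',B',E$ lie in $X$.

**Lemma 9.** *If $Q$ is not exceptional, then*

$$13\,\nu(Q)-4\,\iota(Q)\ge16\,|Q|. \tag{5}$$

*If $Q$ is exceptional, then $\nu(Q)=6$ and $\iota(Q)=8$.*

*Proof.* We follow the classification of Lemma 8.

**Hexagons and arcs.** Let $x$ be an alcove of $Q$ with neighbors $[12],[23]$ in $Q$. By Lemma 7, the possible foreign alcoves are

- $B,C'$ at node 1;
- $B,F$ at node 2;
- $D,A'$ at node 3;
- $C',D$ at node 4;
- $A',F'$ at node $2'$.

Each of these five pairs conflicts, by (3). Every node of $Q$ is in one of these positions for a suitable choice of $x$. So each node of $Q$ carries at most one foreign alcove.

If $|Q|\ge4$, we may assume that $[12,13]\in Q$. This alcove is adjacent to $C'$, and both $B$ (witness 23) and $D$ (witness 234) conflict with it. The axis nodes then carry no foreign alcove.

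If $Q$ is the whole hexagon, then $A'$ and $F$ are excluded too, since they conflict with $[12,13]$ and $C$ respectively. Hence $\iota(Q)=0$.

**A full square with $k$ tails.** By Lemma 7, a foreign alcove at a node of $x$ is $A'$, $B'$ or $E$. The first two are adjacent to $[12,34]$, and the third conflicts with it. By symmetry, no node of the square carries a foreign alcove.

Apply Lemma 5 to a tail and its neighbor in the square. Among the four possible foreign alcoves at the apex, only the one of type $F'$ has no node in the square. Hence $\iota(Q)\le k$.

**The path $[12],x,[34]$ with $k$ tails.** By Lemma 7, only $A',B',E$ can occur at the nodes of $x$. Each of $A',B'$ contains three of the six nodes of the square, including the two that are not nodes of $x$. The alcove $E$ contains two of the six.

Each of the two nodes not in $x$ can carry one other foreign alcove, of type $F'$. By (3), this is possible only if $A'$ and $B'$ are both absent. For $k=0$, this gives $\iota(Q)=8$ in the exceptional case and $\iota(Q)\le6$ otherwise.

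If $k\ge1$, then $E$ is not foreign. Indeed, it is adjacent to the tails $[23]$ and $[41]$. The tails $[12,13]$ and $[12,42]$ conflict with it (witnesses 1 and 134), and so do the tails $A$ and $B$, by (3).

By (4), the $k$ tails also exclude $k$ of the two alcoves $A',B'$. The six nodes of the square therefore contribute at most 3 to $\iota(Q)$ if $k=1$, and at most 2 if $k=2$. Each apex contributes at most 2, by Lemma 4 and Corollary 6.

The resulting bounds are collected below, and each line satisfies (5).

| Component | Size | $\nu$ | $\iota\le$ | $13\nu-4\iota\ge$ | Needed |
|---|---|---|---|---|---|
| arc | 3 | 6 | 6 | 54 | 48 |
| arc | 4 | 7 | 5 | 71 | 64 |
| arc | 5 | 8 | 6 | 80 | 80 |
| hexagon | 6 | 8 | 0 | 104 | 96 |
| square | 4 | 6 | 0 | 78 | 64 |
| square, one tail | 5 | 7 | 1 | 87 | 80 |
| square, two tails | 6 | 8 | 2 | 96 | 96 |
| straight path, not exceptional | 3 | 6 | 6 | 54 | 48 |
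| straight path, one tail | 4 | 7 | 5 | 71 | 64 |
| straight path, two tails | 5 | 8 | 6 | 80 | 80 |

∎

An exceptional component misses (5) by 2. The next lemma shows where to make up the difference.

**Lemma 10.** *Let $Q$ be exceptional, and let $u$ be $A'$ or $B'$. The node of $u$ that is not a node of $Q$ belongs to at most one other alcove of $X$, and that alcove is isolated.*

*Proof.* Rotating the labels by 2 exchanges $A'$ and $B'$, so take $u=A'$. We now write lists relative to $u$, and rename the runners $2,3,1,4$ as $1,2,3,4$. Then

$$Q=\{[12,13],\ [12,42],\ [12,13,42]\},$$

the former $B'$ becomes $[12,34]$, and the node in question is node 2.

As $u$ is isolated, any other alcove of $X$ at node 2 is one of the nine listed at that node in Table 1. Seven of them are excluded:

- $[23,24]$ and $[23,24,34]$ (witness 2), $[24,34]$ (witness 23) and $[23,41]$ (witness 234) conflict with $[12,13]$;
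- $[31,34]$ (witness 23), $[31,41]$ and $[31,34,41]$ (witness 234) conflict with $[12,42]$.

The remaining two, $[21,23,41]$ and $[24,31,34]$, conflict with each other (witness 124). It remains to check that neither has a neighbor in $X$.

The neighbors of $[21,23,41]$ are $[23,41]$, which is excluded, and the alcoves (2), which conflict with $u$.

Two neighbors of $[24,31,34]$ are $[31,34]$ and $[24,34]$, which are excluded. The third is $[21,24,31,34]$, which conflicts with $u$. The fourth is $[24,31,34,34]$, which conflicts with $[12,34]$. The witness is 23 in both cases. ∎

### 4.3 Discharging

*Proof of Theorem 2.* Give 13 units of charge to each node of $X$, and redistribute them by three rules.

1. Each node gives 4 units to every isolated alcove containing it. By Lemma 4, it can afford to do so.
2. Each node divides what is left equally among the components of size at least 2 that contain it, if there are any.
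3. Each exceptional component takes one unit from each of the two nodes described in Lemma 10.

A node used in rule 3 lies in at most two alcoves of $X$, both isolated, so it keeps at least 5 units after rules 1 and 2. Each of these alcoves accounts for at most one use of rule 3 at that node. This is because its other three nodes belong to the exceptional component, and two components of size 3 cannot share a node by Corollary 6. So no node ends with negative charge.

It suffices to show that every component $Q$ receives at least $16|Q|$ units.

An isolated alcove receives 16 units.

If $|Q|\ge3$, then by Corollary 6 it receives $13\nu(Q)-4\iota(Q)$ units under rule 2. This is enough by Lemma 9, unless $Q$ is exceptional. In that case $Q$ receives $46+2=48$ units.

Finally, let $Q=\{x,[12]\}$. Its five nodes start with 65 units, so we must show that it loses at most 33. At each shared node, it loses at most 4 units to an isolated alcove and at most $13/2$ to another component. Split the twelve alcoves of Lemma 5 into the three groups

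$$\{A,B,E,F\},\qquad\{A',B',E',F'\},\qquad\{C,C',D,D'\}.$$

By (3), $X$ meets the first group in $\{A,B\}$, in $\{E,F\}$, or in at most one alcove. The corresponding losses are at most 16, 13 and 8. The same holds for the second group.

Likewise, $X$ meets the third group in a subset of $\{C,C'\}$ or of $\{D,D'\}$, for a loss of at most 13.

If $X$ misses the third group, the total loss is at most 32. Otherwise, (3) shows that each alcove of the third group conflicts with one of $A,B$ and with one of $E,F$, and similarly for the second group. The total loss is then at most $8+8+13=29$. ∎

### 4.4 A unit-distance graph that needs eight colors

*Proof of Theorem 1.* The cube $0\le p_i-p_4\le N$, $i=1,2,3$, is a union of $6N^3$ alcoves and contains $(N+1)^3$ nodes.

Let $G_N$ be the unit-distance graph on the images of these alcoves under $\varphi$. Weight each vertex by its number of preimages in the cube. By Lemma 2, the preimage of an independent set contains no two conflicting alcoves. By Theorem 2, the weighted independence ratio of $G_N$ is therefore at most

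$$\frac{13}{16}\cdot\frac{(N+1)^3}{6N^3}=\frac{13}{96}\Big(1+\frac1N\Big)^3.$$

Letting $N\to\infty$ in Lemma 1 gives $m_1\le13/96$.

For $N=56$ the ratio is less than $1/7$, because

$$91\cdot57^3=16\,852\,563<16\,859\,136=96\cdot56^3.$$

Hence $\chi(G_{56})\ge8$. Lemma 3 supplies the measurable coloring with eight colors and the bound $m_1\ge1/8$. ∎

## Concluding remark

The chromatic number is now known for every parallelohedron norm of dimension at most 3. The same argument shows that the fractional chromatic number in dimension 3 lies between $96/13$ and 8.

Conjecture 1 remains open for general truncated octahedra. It would follow from Theorem 2 with the constant $4/3$ in place of $16/13$. The main obstacle in our count is an isolated alcove of type $F'$ at the apex of a tail. Its position differs from that of the square by a double overtaking, so Lemma 2 does not exclude it. We do not know whether the alcove graph has independence ratio exactly $1/8$, and a proof of the conjecture may need more sample points.

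## References

G. Ambrus, A. Csiszárik, M. Matolcsi, D. Varga and P. Zsámboki. The density of planar sets avoiding unit distances. *Math. Program.* 207 (2024), 303–327.

C. Bachoc, T. Bellitto, P. Moustrou and A. Pêcher. On the density of sets avoiding parallelohedron distance 1. *Discrete Comput. Geom.* 62 (2019). arXiv:1708.00291.

T. Bellitto. *Walks, transitions and geometric distances in graphs.* PhD thesis, Université de Bordeaux, 2018.

T. Bellitto, A. Pêcher and A. Sédillot. On the density of sets of the Euclidean plane avoiding distance 1. *Discrete Math. Theor. Comput. Sci.* 23(1) (2021). arXiv:1810.00960.

J. H. Conway and N. J. A. Sloane. Low-dimensional lattices VI. Voronoi reduction of three-dimensional lattices. *Proc. Roy. Soc. London A* 436 (1992), 55–68.

B. N. Delone. Sur la partition régulière de l'espace à 4 dimensions. *Izv. Akad. Nauk SSSR*, 1929.

Á. Dúcz and D. Varga. A unit-distance graph in the plane with independence ratio below 1/4. arXiv:2606.28157, 2026.

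P. McMullen. Convex bodies which tile space by translation. *Mathematika* 27 (1980), 113–121.

P. Moustrou. *Geometric distance graphs, lattices and polytopes.* PhD thesis, Université de Bordeaux, 2017.

B. A. Venkov. On a class of Euclidean polyhedra. *Vestnik Leningrad. Univ.* 9 (1954), 11–31.
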